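\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title[Instability and Morse index of gray modes]{Instability and Morse index of gray modes in a Gross-Pitaevskii model with a moving impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gross-Pitaevskii equation, gray solitons, spectral stability, Morse index, embedded eigenvalues}
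\subjclass{Primary: 35Q55, 35B35. Secondary: 37K45.}

\begin{document}

\begin{abstract}
We count the unstable eigenvalues of steady flows of the one-dimensional Gross-Pitaevskii equation past an impurity, at every non-zero subsonic speed. Antonelli and Caliaro showed that the flows which bifurcate from a gray soliton at a maximum of an effective potential are unstable, and left open the case of a minimum. We prove instability in this case as well and compute the growth rate. We also decide the stability of every steady flow close to a gray soliton, with no non-degeneracy assumption.

We then remove the smallness of the impurity. The number of unstable eigenvalues equals the Morse index for all steady flows past a generic integrable potential, and along the whole branch issued from the gray soliton for a delta potential of either sign. This equality is false in general: at every speed we construct a smooth, compactly supported potential with a spectrally stable flow of Morse index two. At low speeds this potential can be taken repulsive.
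\end{abstract}
\maketitle

\section{Introduction}

A one-dimensional quantum fluid crossed by an impurity of constant velocity $v$ is described, in the frame of the impurity, by
\begin{equation}\tag{GP-V}\label{GP}
i\partial_tu-\tfrac12\partial_x^2u+iv\partial_xu-(1-|u|^2)u+V(x)u=0,\qquad |u|\to1\ \text{ as }|x|\to\infty .
\end{equation}
Throughout the paper $v\in(-1,1)\setminus\{0\}$, $k:=\sqrt{1-v^2}$, and $V$ is a finite real Borel measure. Time-independent solutions represent a motion without drag, and our aim is to decide which of them are stable. We use the name given to them in \cite{AC}, for a slightly larger class.

\begin{definition}
A \emph{gray mode} is a time-independent solution $\phi=\rho e^{i\theta}$ with $\rho>0$, $\rho-1\in W^{1,1}(\R)$ and $\theta'=v(1-\rho^{-2})$. For such functions \eqref{GP} reduces to
\begin{equation}\label{Phi}
V=\Phi(\rho):=\frac{\rho''}{2\rho}+\frac{v^2}{2}\Bigl(1-\frac1{\rho^4}\Bigr)+1-\rho^2 .
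\end{equation}
In particular $\rho'$ is bounded. We call $n:=\rho^2$ the \emph{density} of $\phi$.
\end{definition}

For $V=0$ we have the gray soliton $\phi_{0,v}=k\tanh(kx)+iv$, with density $n_0=1-k^2\sech^2(kx)$. For $V\ne0$, gray modes were constructed by Hakim \cite{Hakim}, Mari\c{s} \cite{Maris}, Antonelli and Caliaro \cite{AC}, and Arcoya, L\'opez-Mart\'inez and Mart\'inez-Teruel \cite{ALM}. Their stability was explored numerically in \cite{Hakim,PB}. It is partly settled in \cite{AC} for weak potentials, as we recall below, and is listed as an open problem in \cite{ALM} for general ones. For $v=0$, black solitons were studied by Pelinovsky and Kevrekidis \cite{PK} for weak potentials, and by Ianni, Le Coz and Royer \cite{ILR} for a delta potential.

Let $\cL$ be the linearization of \eqref{GP} at $\phi$, acting on $H^1$ perturbations. We denote by $N_u(\phi)$ the total algebraic multiplicity of its eigenvalues with positive real part, and we call $\phi$ \emph{spectrally stable} if $N_u(\phi)=0$. After elimination of the phase, the Hessian of the action at $\phi$ is the Sturm-Liouville operator
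\begin{equation}\label{L}
L:=-\partial_x\,n\,\partial_x+4\Bigl(n^2-\frac{v^2}{n}\Bigr),\qquad \sigma_{ess}(L)=[4k^2,\infty).
\end{equation}
The \emph{Morse index} $\ind(\phi)$ is the number of negative eigenvalues of $L$, and $\phi$ is \emph{non-degenerate} if $\ker L=\{0\}$. An oscillation of negative energy is expected to grow by radiating sound. It is therefore natural to ask whether every non-degenerate gray mode satisfies
\begin{equation}\label{star}
N_u(\phi)=\ind(\phi).
\end{equation}
Such a correspondence has been observed in models of black hole lasers \cite{CMP}. By the index theorem of Lin and Zeng \cite{LZ}, the only obstruction to \eqref{star} comes from eigenvalues of non-positive energy embedded in the essential spectrum of $\cL$. The subject of this paper is whether these exist.

\subsection{Instability near the gray soliton}
Consider the potential $\eps V$, with $V$ smooth and exponentially decaying, and let $s_0$ be a non-degenerate critical point of
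\[
M(s):=\int_\R V(x)\,[1-n_0(x-s)]\,dx .
\]
By \cite[Propositions 1.1 and 2.1]{AC}, for small $\eps$ there are gray modes $\phi_\eps$ with
\begin{equation}\label{ACfamily}
\bigl\||\phi_\eps|^2-n_0(\cdot-s_0)\bigr\|_{L^\infty}=O(\eps).
\end{equation}
The main result of \cite{AC} is that $\phi_\eps$ is unstable when $\eps M''(s_0)<0$. The opposite sign is left open there. We cover both signs.

\begin{theorem}\label{thm:family}
For every small $\eps\neq0$ the gray mode $\phi_\eps$ is spectrally unstable.
\begin{enumerate}
\item[(a)] If $\eps M''(s_0)<0$, then $N_u=1$ and the unstable eigenvalue is $\sqrt{|\eps M''(s_0)|/(4k)}+O(\eps)$.
\item[(b)] If $\eps M''(s_0)>0$, then $N_u=2$ and the unstable eigenvalues satisfy
\[
\Im\lambda=\pm\sqrt{\frac{\eps M''(s_0)}{4k}}+O(\eps),\qquad
\Re\lambda=\frac{1+v^2}{16(1-v^2)^2}\,\eps M''(s_0)+O(|\eps|^{3/2}).
\]
\end{enumerate}
\end{theorem}

The eigenvalue in (a) is the one found in \cite{AC}. The analogue of (b) for black solitons is due to \cite{PK}. The instability is a particular case of the next result, in which nothing is assumed on the potential or on $M$.

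\begin{theorem}\label{thm:near}
There is $\delta_0=\delta_0(v)>0$ with the following property. Let $\phi$ be a gray mode, for any $V$, such that $\|n-n_0(\cdot-s)\|_{H^1}<\delta_0$ for some $s\in\R$. Then $\phi$ is spectrally stable if and only if
\begin{equation}\label{exc}
\text{there is }\beta\in\ker L\setminus\{0\}\text{ with }\int_\R n\beta\,dx=\int_\R\frac{\beta}{n}\,dx=0 .
\end{equation}
In all other cases $N_u(\phi)=\ind(\phi)\in\{1,2\}$.
\end{theorem}

The free soliton satisfies \eqref{exc}, with $\beta=n_0'/n_0$.

\subsection{Potentials of arbitrary strength}
Away from the perturbative regime, \eqref{star} is true generically and false in general.

\begin{theorem}\label{thm:generic}
For each $v$ there is a residual set of real potentials $V\in L^1(\R)$ for which every gray mode is non-degenerate and satisfies \eqref{star}. For these $V$, a gray mode is spectrally stable if and only if $L>0$.
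\end{theorem}

\begin{theorem}\label{thm:counter}
For each $v$ there are an even $V\in C_c^\infty(\R)$ and a non-degenerate gray mode with $\ind(\phi)=2$ and $N_u(\phi)=0$. If $|v|$ is small enough, one can take $V\ge0$.
\end{theorem}

Embedded eigenvalues of negative energy are known to be fragile under perturbations of the linearized operator \cite{Gr,CPV,LZ}. In Theorem \ref{thm:generic} only $V$ may be varied, and we verify the required non-vanishing condition. We do not know whether the last assertion of Theorem \ref{thm:counter} holds at all speeds.

\subsection{The case of a delta potential}
For $\xi\in\R$, the density $n_0(|x|+\xi)$ defines a gray mode $\phi_\xi$ for $V=g(\xi)\delta(x)$, where \cite{Hakim,Maris}
\[
g(\xi)=\frac{n_0'(\xi)}{2n_0(\xi)}=\frac{k^3\tanh(k\xi)}{v^2+\sinh^2(k\xi)} .
\]
There is $\xi_{cr}>0$ such that $g'>0$ for $|\xi|<\xi_{cr}$ and $g'<0$ for $|\xi|>\xi_{cr}$. Simulations \cite{Hakim,PB} indicate instability for $0<\xi<\xi_{cr}$. In \cite[Section 6]{AC} this is derived formally for small $\xi>0$, the case $\xi<0$ remains undecided, and an earlier proof by the same authors of orbital stability for $\xi>\xi_{cr}$ is recalled. We treat the whole branch.

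\begin{theorem}\label{thm:delta}
For every $\xi\ne0$,
\[
N_u(\phi_\xi)=\ind(\phi_\xi)=
\begin{cases}
0,&\xi\ge\xi_{cr},\\
1,&0<\xi<\xi_{cr},\\
2,&-\xi_{cr}\le\xi<0,\\
3,&\xi<-\xi_{cr}.
\end{cases}
\]
As $\xi\to0$, the expansions of Theorem \ref{thm:family} hold with $\eps=g(\xi)$ and with $M''(s_0)$ replaced by $-2k^4$.
\end{theorem}

Appendix \ref{app} shows that each of these instabilities is also nonlinear.

\section{Linear stability analysis}

\subsection{Linearization of the equations}
We insert $u=\phi\,(1+\alpha+i\varphi)$ in \eqref{GP} and complexify the real unknowns $\alpha,\varphi$. The eigenvalue problem for $\cL$ on $H^1\times H^1$ is
\begin{equation}\label{ev}
\lambda n\alpha=\bigl(\tfrac12n\varphi'-v\alpha\bigr)',\qquad
\lambda n\varphi=-\tfrac12(n\alpha')'+2n^2\alpha-v\varphi' .
\end{equation}
For $\lambda\neq0$ set
\[
m:=\lambda^{-1}\bigl(\tfrac12n\varphi'-v\alpha\bigr),\qquad p:=n\alpha',\qquad Z:=\lambda m+v\alpha .
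\]
Eigenfunctions then correspond to the $L^2$ solutions $Y=(m,\alpha,p,\varphi)$ of
\begin{equation}\label{sys}
Y'=A(\lambda,n)Y,\qquad A(\lambda,n)=nA_1+n^{-1}A_2+n^2A_3,
\end{equation}
where
\[
A_1Y=(\alpha,0,-2\lambda\varphi,0),\qquad A_2Y=(0,p,-4vZ,2Z),\qquad A_3Y=(0,0,4\alpha,0).
\]
Every solution of \eqref{sys} satisfies
\begin{equation}\label{La}
L\alpha=\lambda\,(2n\varphi+4vm/n).
\end{equation}
Let $\ell[\alpha]=\int n|\alpha'|^2+4(n^2-v^2/n)|\alpha|^2$ be the quadratic form of $L$. The \emph{energy} of an eigenfunction is
\[
\cE(Y):=\ell[\alpha]+4|\lambda|^2\int_\R\frac{|m|^2}{n}\,dx .
\]

\subsection{The index formula}
We use the following results of Lin and Zeng \cite[Section 2]{LZ}. Let $X$ be a real Hilbert space, let $J:X^*\supset D(J)\to X$ satisfy $J^*=-J$, and let $\cH:X\to X^*$ be bounded and symmetric. Assume that $X=X_-\oplus\ker\cH\oplus X_+$, where the first two summands have finite dimension, and $\cH$ is negative definite on $X_-$ and coercive on $X_+$. Then
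\begin{equation}\label{LZ}
N_u+2N_i+N_0=\dim X_- .
\end{equation}
Here $N_u$ is the total algebraic multiplicity of the eigenvalues of $J\cH$ with positive real part. The number $N_i$ counts the non-positive dimensions of $\cH$ on the generalized eigenspaces of the eigenvalues $i\omega$, $\omega>0$, and $N_0$ counts those on the generalized kernel modulo $\ker\cH$. Moreover $\|e^{tJ\cH}\|\le C_\sigma e^{\sigma t}$ for $t\ge0$, whenever $\sigma>0$ exceeds the real parts of all eigenvalues.

We apply this in hydrodynamical variables, which were used for free traveling waves in \cite{Lin,Chiron}.

\begin{proposition}\label{prop:index}
Every gray mode satisfies $N_u(\phi)+2N_i+N_0=\ind(\phi)$, with integers $N_i,N_0\ge0$, and the following holds.
\begin{enumerate}
\item[(a)] An eigenfunction with $\lambda\ne0$ has $\cE(Y)=4i\lambda\,\Im\int n\overline\alpha\varphi$. In particular $\cE(Y)=0$ if $\Re\lambda\ne0$.
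\item[(b)] $N_i\geq1$ if and only if some $i\omega$, $\omega>0$, has an eigenfunction with $\cE(Y)\le0$.
\item[(c)] $N_0=0$ unless \eqref{exc} holds. If \eqref{exc} holds, let $m_\beta$, $\varphi_\beta$ be the decaying primitives of $n\beta$ and $2v\beta/n$. Then $L\beta_1=2n\varphi_\beta+4vm_\beta/n$ has a solution $\beta_1\in H^1$, and $N_0\ge1$ if $\ell[\beta_1]+4\int m_\beta^2/n<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=H^1\times L^2$ and $J(f_1,f_2)=(f_2',f_1')$, with maximal domain $H^1\times H^2\subset X^*$. The Fourier transform shows that $J^*=-J$. For $z=(n\alpha,\psi)\in X$ put
\[
\cH z=\Bigl(-\frac{(n\alpha')'}{2n}+2n\alpha-\frac{v\psi}{n},\ \frac{n\psi}2-v\alpha\Bigr).
\]
Then
\begin{equation}\label{Hform}
2\langle\cH z,z\rangle=\ell[\alpha]+4\int_\R\frac1n\Bigl|\frac{n\psi}{2}-v\alpha\Bigr|^2dx .
\end{equation}
Hence the hypotheses above hold with $\dim X_-=\ind(\phi)$, and $\ker\cH=\{(n\beta,2v\beta/n):\beta\in\ker L\}$.

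The map $\Pi(\alpha,\varphi)=(n\alpha,\varphi')$ is injective from $H^1\times H^1$ to $X$, and $\Pi\cL=J\cH\Pi$ by \eqref{ev}. Its range contains that of $J$, hence all generalized eigenvectors of $J\cH$ with $\lambda\ne0$. Thus $\cL$ and $J\cH$ have the same non-zero eigenvalues, with the same multiplicities, and the count follows from \eqref{LZ}.

For an eigenfunction we have $z=(m',\varphi')$ and $\cH z=\lambda(\varphi,m)$. Therefore $\cE(Y)=2\langle\cH z,z\rangle=2\lambda\int(\varphi\overline m'+m\overline\varphi')$. This gives (a), since $\cE$ is real.

The eigenvalues $i\omega$ are geometrically simple, by Lemma \ref{lem:jost} below. So either the eigenvector spans the generalized eigenspace, or it starts a Jordan chain. In the second case it has zero energy, because $J\cH$ is skew with respect to $\cH$. This gives (b).

Elements of $\ker L$ decay exponentially. If $J\cH z=(n\beta,2v\beta/n)$, both components are derivatives of $H^1$ functions and have zero integral. So the generalized kernel is $\ker\cH$ unless \eqref{exc} holds. If \eqref{exc} holds, $\beta_1$ exists because $\int\beta(2n\varphi_\beta+4vm_\beta/n)=2\int(m_\beta\varphi_\beta)'=0$. The vector $z=(n\beta_1,2(m_\beta+v\beta_1)/n)$ satisfies $\cH z=(\varphi_\beta,m_\beta)$. It thus lies in the generalized kernel, and \eqref{Hform} gives (c).
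\end{proof}

\subsection{The first order system on the imaginary axis}
The eigenvalues $\gamma$ of $A(\lambda,1)$ solve $\gamma^4-4\gamma^2+4(\lambda+v\gamma)^2=0$. For $\gamma\neq0$, this equation and the corresponding eigenvector read
\begin{equation}\label{disp}
\zeta^2+\frac{\gamma^2}4=1,\qquad E(\gamma)=(1,\gamma,\gamma^2,2\zeta),\qquad\text{where }\zeta:=v+\frac\lambda\gamma .
\end{equation}
In the next lemma $n$ may be any positive function with $n,1/n\in L^\infty$ and $n-1\in L^1$.

\begin{lemma}\label{lem:jost}
Let $\lambda=i\omega$ with $\omega>0$.
\begin{enumerate}
\item[(a)] Two roots of \eqref{disp} have the form $iq$, one with $q>0$ and one with $q<0$, and for them $\zeta=\sgn(q)\sqrt{1+q^2/4}$. The other two are $\gamma_*$ and $-\overline\gamma_*$, with $\Re\gamma_*>0$.
\item[(b)] The solutions of \eqref{sys} in $L^2(-\infty,0)$ are the multiples of one solution $Y_-\sim e^{\gamma_*x}E(\gamma_*)$. Those in $L^2(0,\infty)$ are the multiples of $Y_+\sim e^{-\overline\gamma_*x}E(-\overline\gamma_*)$. The $Y_\pm$ extend analytically to all $\omega\in\R$. They depend continuously on $(\omega,n)$, for $L^1$ convergence of $n$ with $n$ and $1/n$ uniformly bounded.
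\item[(c)] If $n$ is even, then \eqref{sys} has a non-zero $L^2$ solution if and only if a non-zero multiple of $Y_-$ satisfies
\begin{equation}\label{real}
m(0),\ p(0),\ \varphi(0)\in\R,\qquad\alpha(0)\in i\R .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma=iq$ the characteristic polynomial factors into the two equations $\omega=q(-v\pm\sqrt{1+q^2/4})$. Each right-hand side is a diffeomorphism of $\R$, so there are exactly two imaginary roots and they are simple. The set of roots is invariant under $\gamma\mapsto-\overline\gamma$. This proves (a).

By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, at each end there is a basis of solutions $e^{\gamma x}(E(\gamma)+o(1))$, which gives the first part of (b). The root $\gamma_*$ is simple and has the strictly largest real part for all real $\omega$, including $\omega=0$, where $\gamma_*=2k$. Hence $e^{-\gamma_*x}Y_-$ solves a Volterra equation from $-\infty$ whose kernel is bounded by $C|n-1|$, locally uniformly for $\lambda$ near $i\R$. This gives the dependence on parameters, and the same argument applies to $Y_+$.

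For even $n$, the antilinear involution $Y(x)\mapsto(\overline m,-\overline\alpha,\overline p,\overline\varphi)(-x)$ preserves \eqref{sys}. A solution is fixed by it exactly when \eqref{real} holds. A fixed multiple of $Y_-$ is in $L^2(\R)$. Conversely, a one-dimensional space of $L^2$ solutions is invariant, so it contains a non-zero fixed vector.
\end{proof}

For $\lambda\in i\R$ we also use the skew-Hermitian form
\[
\Omega(Y,\tilde Y):=p\overline{\tilde\alpha}-\alpha\overline{\tilde p}+2\lambda\bigl(\varphi\overline{\tilde m}+m\overline{\tilde\varphi}\bigr).
\]
The three forms
\begin{equation}\label{OmA}
\begin{gathered}
\Omega(A_1Y,\tilde Y)=2\lambda(\alpha\overline{\tilde\varphi}-\varphi\overline{\tilde\alpha}),\qquad
\Omega(A_2Y,\tilde Y)=-p\overline{\tilde p}-4Z\overline{\tilde Z},\\
\Omega(A_3Y,\tilde Y)=4\alpha\overline{\tilde\alpha}
\end{gathered}
\end{equation}
are Hermitian. Hence $\Omega(Y,\tilde Y)$ is constant in $x$ for any two solutions of \eqref{sys}.

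Finally, let $n$ be even and let $\alpha$ be the solution of $L\alpha=0$ that decays at $-\infty$. Suppose that it has $j$ zeros in $(-\infty,0)$ and that $\alpha(0)\ne0$. Sturm's oscillation theorem for the Dirichlet and Neumann problems on $(-\infty,0)$ gives
\begin{equation}\label{sturm}
\ind(\phi)=2j\ \text{ if }\ p(0)/\alpha(0)\ge0,\qquad \ind(\phi)=2j+1\ \text{ if }\ p(0)/\alpha(0)<0 ,
\end{equation}
and $\phi$ is degenerate exactly when $p(0)=0$.

\section{The unperturbed problem}

Let $L_0$ and $\ell_0$ correspond to $n_0$. Translation of the soliton gives the solution $Y_0=(m_0,\alpha_0,n_0\alpha_0',\varphi_0)$ of \eqref{sys} at $\lambda=0$, where
\[
m_0=\tfrac12(n_0-1),\qquad\alpha_0=\frac{n_0'}{2n_0},\qquad\varphi_0=v\Bigl(1-\frac1{n_0}\Bigr).
\]
The odd function $\alpha_0$ spans $\ker L_0$ and has one zero, so $L_0$ has one negative eigenvalue. Differentiating \eqref{Phi} in $v$, we see that the even function $\alpha_1:=\partial_vn_0/(2n_0)$ satisfies
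\begin{equation}\label{a1}
L_0\alpha_1=2v(n_0-1/n_0)=2n_0\varphi_0+4vm_0/n_0 .
\end{equation}
Define $m_1$ and $\varphi_1$, up to constants, by
\[
m_1'=n_0\alpha_1=\partial_vm_0,\qquad\varphi_1'=2(m_0+v\alpha_1)/n_0=\partial_v\varphi_0 .
\]
Then $Y_1=(m_1,\alpha_1,n_0\alpha_1',\varphi_1)$ solves
\begin{equation}\label{Y1}
Y_1'=A(0,n_0)Y_1+\partial_\lambda A(0,n_0)Y_0 .
\end{equation}
We have $\int m_0=-k$, $\int\varphi_0=2\arcsin v-\pi\sgn v$ and $2\int m_0\varphi_0=-2vk-\int\varphi_0$. Therefore
\begin{equation}\label{ints}
\int n_0\alpha_1=\frac vk,\qquad\int\varphi_1'=\frac2k,\qquad 2\int(m_0\varphi_1'+\varphi_0m_1')=-4k .
\end{equation}
The first two identities allow us to fix the constants so that
\begin{equation}\label{bpm}
Y_1(\pm\infty)=b_\pm(1,0,0,\mp2),\qquad b_\pm=-\frac{1\mp v}{2k}.
\end{equation}
The third one, together with \eqref{a1} and an integration by parts, gives
\begin{equation}\label{mass}
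\ell_0[\alpha_1]+4\int\frac{m_0^2}{n_0}=-4k,\qquad\int\alpha_0\Bigl(2n_0\varphi_1+\frac{4vm_1}{n_0}\Bigr)=4k .
\end{equation}
By Proposition \ref{prop:index}, the gray soliton has $N_0=1$ and $N_u=N_i=0$.

For $s\in\{-1,0,1\}$ we write $\|f\|_{H^s_c}=\|e^{c|x|}f\|_{H^s}$ and $L^2_c=H^0_c$. If $c>0$ and $f(\pm\infty)=0$, integration from $\pm\infty$ gives
\begin{equation}\label{hardy}
\|f\|_{H^1_c}\le C_c\|f'\|_{L^2_c}.
\end{equation}

\begin{lemma}\label{lem:weight}
There are $c_0\in(0,k)$ and $C>0$ such that, if $\|n-n_0\|_{L^\infty}\le c_0$ and $0\le c\le c_0$, then
\[
\|f\|_{H^1_c}\le C\bigl(\|Lf\|_{H^{-1}_c}+|\langle f,\alpha_0\rangle|\bigr)\qquad\text{for all }f\in H^1 .
\]
\end{lemma}

\begin{proof}
For $n=n_0$ and $c=0$ this holds because $L_0:H^1\to H^{-1}$ is Fredholm, with kernel spanned by $\alpha_0$. Let $w=e^{c\min(|x|,r)}$. Uniformly in $r$, we have $wLw^{-1}-L_0=O(c_0)$ from $H^1$ to $H^{-1}$, and $w^{-1}\alpha_0-\alpha_0=O(c_0)$ in $L^2$. We apply the estimate for $L_0$ to $wf$, absorb these errors, and let $r\to\infty$.
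\end{proof}

\section{The perturbed case}

\subsection{Absence of embedded eigenvalues of non-positive energy}

\begin{lemma}\label{lem:small}
Consider a sequence of gray modes with $\|n_j-n_0\|_{H^1}\to0$. Let $\lambda_j\ne0$ be eigenvalues with $\Re\lambda_j\ge0$, whose eigenfunctions have $\cE\le0$. Then $\lambda_j\to0$, and $\Re\lambda_j>0$ for large $j$.
\end{lemma}

\begin{proof}
We have $\cH_j\to\cH_0$ in operator norm. By \eqref{Hform} there are $r,C>0$ such that
\[
\langle\cH_jz,z\rangle\ge C^{-1}\|z\|_X^2-C\|\alpha\|^2_{L^2(-r,r)} .
\]
Normalize the eigenvectors by $\|z_j\|_X=1$. Every subsequence has a further subsequence with a weak limit $z_*$, and $z_*\ne0$ by Rellich's theorem. Weak lower semicontinuity gives $\langle\cH_0z_*,z_*\rangle\le0$. Pairing $\lambda_jz_j=J\cH_jz_j$ with test functions, we find that $\lambda_j$ converges to some $\lambda_*$ with $\lambda_*z_*=J\cH_0z_*$. The soliton has $N_u=N_i=0$, so $\lambda_*=0$.

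Suppose now that $\lambda_j=i\omega_j$ along a subsequence. We drop the index $j$ and take $c=c_0$. By Lemma \ref{lem:jost}, the eigenfunction belongs to $H^1_c$, since $\Re\gamma_*\to2k$. From \eqref{hardy} and the equations for $m'$ and $\varphi'$ we get $\|m\|_{L^2_c}+\|\varphi\|_{L^2_c}\le C\|\alpha\|_{L^2_c}$. Then \eqref{La} and Lemma \ref{lem:weight} give $\|\alpha\|_{H^1_c}\le C|\langle\alpha,\alpha_0\rangle|$. We may therefore multiply $Y$ by a complex number so that $\alpha-\alpha_0\perp\alpha_0$. By Lemma \ref{lem:weight} and \eqref{hardy},
\[
(m,\alpha,\varphi)\to(m_0,\alpha_0,\varphi_0)\quad\text{in }H^1_c .
\]
The real function $\hat\alpha=\omega^{-1}\Im\alpha$ is orthogonal to $\alpha_0$. By \eqref{La} and \eqref{a1},
\[
L\hat\alpha=\Re(2n\varphi+4vm/n)\to L_0\alpha_1\quad\text{in }L^2_c .
\]
Lemma \ref{lem:weight} yields $\hat\alpha\to\alpha_1$ in $H^1_c$. But $\int n\alpha=\int m'=0$, so that
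\[
0=\int n\hat\alpha\to\int n_0\alpha_1=\frac vk\neq0 ,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
We translate so that $s=0$. For small $\delta_0$, the operator $L$ has one eigenvalue near the negative eigenvalue of $L_0$ and one near zero, and the rest of its spectrum is positive. Thus $\ind(\phi)\in\{1,2\}$, and $\ind(\phi)=1$ if $\phi$ is degenerate. Lemma \ref{lem:small} gives $N_i=0$. If \eqref{exc} fails, then $N_0=0$ as well, and $N_u=\ind(\phi)$.

If \eqref{exc} holds, we normalize $\beta-\alpha_0\perp\alpha_0$ and $\beta_1\perp\alpha_0$ in Proposition \ref{prop:index}(c). By Lemma \ref{lem:weight} and \eqref{hardy}, $(\beta,m_\beta,\varphi_\beta,\beta_1)$ tends to $(\alpha_0,m_0,\varphi_0,\alpha_1)$ in $H^1_{c_0}$ as $\delta_0\to0$. Then \eqref{mass} gives $N_0\ge1$, and so $N_u=0$.
\end{proof}

\subsection{Expansion of the unstable eigenvalues}
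We give a statement that also applies to the delta potential.

\begin{proposition}\label{prop:exp}
Consider gray modes whose densities $n=n_\eps$ satisfy, for some $c>0$ and $b\neq0$,
\begin{equation}\label{hyp}
\|n-n_0\|_{H^1}\to0,\qquad|n-n_0|\le C|\eps|e^{-2c|x|},\qquad\ell[\alpha_0]=-b\eps+O(\eps^2)
\end{equation}
as $\eps\to0$. Then the conclusions of Theorem \ref{thm:family} hold, with $b$ in place of $M''(s_0)$.
\end{proposition}

\begin{proof}
We may assume $2c\le c_0$.

\emph{Step 1: the count.} The eigenvalue $e$ of $L$ near zero is $O(\eps)$. By Lemma \ref{lem:weight}, its eigenfunction is $\alpha_0+O(\eps)$ in $H^1$. Pairing it with $L\alpha_0$, which is $O(\eps)$ in $H^{-1}$, we get $e\|\alpha_0\|_{L^2}^2=-b\eps+O(\eps^2)$. By Theorem \ref{thm:near}, $N_u=1$ if $b\eps<0$ and $N_u=2$ if $b\eps>0$. Let $\lambda$ be an unstable eigenvalue, with eigenfunction $Y$. By Lemma \ref{lem:small}, $\lambda\to0$.

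\emph{Step 2: the eigenfunction.} We separate its slowly decaying tails from a localized core, in the spirit of \cite{PS}. The two small roots of \eqref{disp} are obtained by inverting $\lambda=\gamma(-v\mp\sqrt{1-\gamma^2/4})$. They are odd analytic functions $\gamma_\pm(\lambda)$ with real coefficients, so
\begin{equation}\label{slow}
\gamma_\pm=\mp\frac{\lambda}{1\pm v}\,(1+O(|\lambda|^2)),\qquad\Re\gamma_\pm=\mp\frac{\Re\lambda}{1\pm v}\,(1+O(|\lambda|^2)).
\end{equation}
The vectors $E(\gamma_\pm)$ are analytic in $\lambda$ and equal $(1,0,0,\mp2)$ at $\lambda=0$. Let $\chi_\pm$ be smooth, equal to $1$ for $\pm x\ge1$ and to $0$ for $\pm x\le0$. Put $W_\pm=\chi_\pm e^{\gamma_\pm x}E(\gamma_\pm)$. Since $Y\in H^1$, we have $Y'-A(\lambda,1)Y=O(e^{-2c|x|})$. Diagonalizing $A(\lambda,1)$, we deduce that
\[
Y=\hat Y+a_+W_++a_-W_-,\qquad\Xi:=(\hat Y,a_+,a_-)\in H^1_c\times\C^2 .
\]
For any such triple define
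\[
\cT\Xi:=(\partial_x-A(\lambda,n))(\hat Y+a_+W_++a_-W_-)\in L^2_c .
\]
By \eqref{hyp}, $\cT=\cT_0+\lambda\cT_1+O(|\lambda|^2+|\eps|)$ in operator norm. Writing $\hat\alpha$ for the second component of $\hat Y$, we claim that
\begin{equation}\label{Tbound}
\|\Xi\|\le C\bigl(\|\cT\Xi\|_{L^2_c}+|\langle\hat\alpha,\alpha_0\rangle|\bigr).
\end{equation}
It suffices to prove this for $\cT_0$. In that case the equations for $(\alpha,p)$ decouple, and Lemma \ref{lem:weight} bounds these two components. Integrating the other two equations over $\R$ bounds $a_+-a_-$ and $a_++a_-$. The remaining components are bounded by \eqref{hardy}.

Let $\Xi_0=(Y_0,0,0)$, and let $\Xi_1=(\hat Y_1,b_+,b_-)$ represent $Y_1$ at $\lambda=0$, as \eqref{bpm} allows. By \eqref{Y1}, $\cT(\Xi_0+\lambda\Xi_1)=O(|\lambda|^2+|\eps|)$. By \eqref{Tbound} we can normalize the eigenfunction so that $\hat\alpha-\alpha_0\perp\alpha_0$, and then
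\begin{equation}\label{Xi}
\Xi=\Xi_0+\lambda\Xi_1+O(|\lambda|^2+|\eps|).
\end{equation}
In particular $Y=Y_0+\lambda Y_1+O\bigl((|\lambda|^2+|\eps|)(1+|x|)\bigr)$ pointwise.

\emph{Step 3: the leading order.} We pair \eqref{La} with $\alpha_0$. On the left we use $L_0\alpha_0=0$ and \eqref{hyp}. On the right, the contribution of $Y_0$ vanishes by parity and that of $Y_1$ is given by \eqref{mass}. We obtain
\[
-b\eps=4k\lambda^2+O(|\lambda|^3+|\lambda\eps|+\eps^2).
\]
Hence $\lambda^2=-b\eps/(4k)+O(|\eps|^{3/2})$. This proves (a). If $b\eps>0$, it shows that the two unstable eigenvalues form a non-real conjugate pair with the stated imaginary parts.

\emph{Step 4: the growth rate.} Let $b\eps>0$, so that $b\eps=4k|\lambda|^2+O(|\lambda|^3)$. We expand the identity $\cE(Y)=0$, with $Y=\hat Y+W$ and $W=a_+W_++a_-W_-$. By \eqref{Xi}, \eqref{hyp} and \eqref{mass},
\[
\cE(\hat Y)=-b\eps-4k|\lambda|^2+O(|\lambda|^3)=-8k|\lambda|^2+O(|\lambda|^3).
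\]
For $W$, the quantities $\alpha$, $\alpha'$ and $\lambda m$ are $O(|\lambda|^2)$ uniformly in $x$. Since $L_0\alpha_0=0$ and $\hat Y-Y_0=O(|\lambda|)$ in $H^1_c$, the cross term is $O(|\lambda|^3)$. In $\cE(W)$ we may replace $n$ and $\chi_\pm$ by $1$ on each half-line, at a cost $O(|\lambda|^4)$. Using \eqref{slow} and \eqref{Xi}, we get
\begin{align*}
\cE(W)&=\sum_\pm|a_\pm|^2\,\frac{|\gamma_\pm|^4+4k^2|\gamma_\pm|^2+4|\lambda|^2}{2|\Re\gamma_\pm|}+O(|\lambda|^4)\\
&=\frac{4|\lambda|^4}{\Re\lambda}\bigl(b_+^2+b_-^2+O(|\lambda|)\bigr).
\end{align*}
Since $b_+^2+b_-^2=(1+v^2)/(2k^2)$, we conclude that
\[
\Re\lambda=\frac{1+v^2}{4k^3}|\lambda|^2\,(1+O(|\lambda|)),
\]
which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We translate so that $s_0=0$, and check \eqref{hyp} with $b=M''(0)$ and $c$ small. Let $\beta=n'/(2n)$. Differentiating $\Phi(\rho)=\eps V$ gives $L\beta=-2\eps nV'$, which is $O(\eps)$ in $H^{-1}_{2c}$. By \eqref{ACfamily}, the same is true of $L\alpha_0$, and
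\[
\langle\beta-\alpha_0,\alpha_0\rangle=-\tfrac12\int\alpha_0'\log(n/n_0)=O(\eps).
\]
Lemma \ref{lem:weight} gives $\beta-\alpha_0=O(\eps)$ in $H^1_{2c}$. Integrating from $\pm\infty$, we obtain the pointwise bound in \eqref{hyp} and $\|n-n_0\|_{H^2}=O(\eps)$. Finally,
\[
\ell[\alpha_0]=\ell[\beta]+O(\eps^2)=\eps\int Vn''+O(\eps^2)=-\eps M''(0)+O(\eps^2).\qedhere
\]
\end{proof}

\section{The case of a potential of arbitrary strength}

By \eqref{Phi}, every sufficiently regular positive density is that of a gray mode for some potential. In this section we therefore use $n$, rather than $V$, as the parameter.

\subsection{Generic potentials}
Let $\mathcal U=\{\rho\in1+W^{2,1}(\R):\rho>0\}$.

\begin{lemma}\label{lem:meagre}
For each $j\ge1$, the set of $\rho\in\mathcal U$ for which $\cL$ has an eigenvalue $i\omega$ with $\omega\in[1/j,j]$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
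The number $i\omega$ is an eigenvalue when $Y_-(0)$ and $Y_+(0)$ are parallel, which is a closed condition on $(\omega,\rho)$. By density, it remains to remove these eigenvalues by a small perturbation when $n=1$ outside some interval $[-r,r]$.

Let $iq$ be the imaginary root for which $q$ has the sign of $v$. Let $\tilde\zeta$ be the corresponding value of $\zeta$, and put $\tilde Y=e^{iqx}E(iq)$. For small real $h\in C_c^\infty(r,r+1)$ define
\[
F(\omega,h):=\Omega(Y_-,\tilde Y)(r+1),
\]
where $Y_-$ is computed with the density $n+h$. If $i\omega$ is an eigenvalue for $n+h$, then $F(\omega,h)=0$, because $\Omega(Y_-,\tilde Y)$ is constant for $x\ge r+1$.

Suppose that $i\omega$ is an eigenvalue for $n$. On $x\ge r$ we have $Y_-=ae^{\gamma x}E(\gamma)$, with $a\neq0$ and $\Re\gamma<0$. There $\Omega(A(\lambda,1)Y_-,\tilde Y)=\gamma\,\Omega(Y_-,\tilde Y)=0$. Since $\partial_nA(\lambda,1)=A(\lambda,1)+A_3-2A_2$, formula \eqref{OmA} gives
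\[
\partial_hF(\omega,0)h=-2iq\gamma aK\int h(x)e^{(\gamma-iq)x}dx,\qquad K:=2-iq\gamma+4\zeta\tilde\zeta .
\]
Put $\sigma=2\omega/|\gamma|^2>0$, so that $\zeta=v+i\sigma\overline\gamma/2$. The imaginary and real parts of \eqref{disp} yield
\[
\Im\gamma=-2\sigma\Re\zeta,\qquad\Re\zeta=\frac v{1+\sigma^2},\qquad(1-\sigma^2)\Bigl((\Re\zeta)^2+\frac{(\Re\gamma)^2}4\Bigr)=1 .
\]
Thus $\sigma<1$. The numbers $q$, $\tilde\zeta$ and $\Re\zeta$ have the same sign, and $2|\tilde\zeta|>|q|$. Hence
\[
\Re K=2+2\Re\zeta\,(2\tilde\zeta-\sigma q)>0 .
\]
Moreover $\Im\gamma\ne q$, because their signs differ. So $e^{(\gamma-iq)x}$ has non-constant argument, and the real-linear map $\partial_hF(\omega,0)$ is onto $\C$.

The set $\Sigma$ of such $\omega\in[1/j,j]$ is compact. We can thus choose a finite-dimensional space $H$ of functions $h$ for which $F:\R\times H\to\C$ is a submersion near $\Sigma\times\{0\}$. Its zero set there is a manifold of dimension $\dim H-1$, whose projection to $H$ has measure zero. For small $h$, all eigenvalues $i\omega$ with $\omega\in[1/j,j]$ have $\omega$ near $\Sigma$. Hence there are none for almost every small $h\in H$.
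\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The gray modes for $V\in L^1$ correspond to the points of $\Phi^{-1}(V)$, where $\Phi:\mathcal U\to L^1$ is smooth. One computes $D\Phi(\rho)(\rho\alpha)=-L\alpha/(2n)$. The operator $D\Phi(\rho)$ is the sum of the isomorphism $(2\rho)^{-1}(\partial_x^2-4k^2)$ and of the multiplication by an $L^1$ function, which is compact from $W^{2,1}$ to $L^1$. So $\Phi$ is Fredholm of index zero, and its regular points are the non-degenerate modes.

The spaces are separable, so the critical values form a meagre set by the Sard-Smale theorem \cite{Smale}. The regular points are covered by countably many open sets on which $\Phi$ is a diffeomorphism. By Lemma \ref{lem:meagre}, the regular points with a non-zero imaginary eigenvalue also have meagre image. For $V$ outside these two sets, every gray mode is non-degenerate and has $N_i=N_0=0$.
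\end{proof}

\subsection{A spectrally stable gray mode of index two}
We build an even density with a thin, almost empty region at the origin, which carries an oscillation of negative energy. Two thin peaks of density are placed so as to cancel its radiation.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: a limit problem.} Let $\lambda=i/(2\kappa^2)$ with $\kappa>0$ small. Given $t,d,S>0$ and a small $h>0$, define an even step function $n$ as follows. Starting from $-\infty$ and ending at $x=0$, it equals
\begin{itemize}
\item $1$ on a half-line;
\item $1/h$ on an interval of length $\kappa th^2$;
\item $1$ on an interval of length $\kappa d$;
\item $h$ on an interval of length $Sh$.
\end{itemize}
By \eqref{sys}, as $h\to0$ a multiple of $Y_-(0)$ converges to
\begin{equation}\label{limit}
e^{SA_2}\,e^{\kappa dA(\lambda,1)}\,e^{\kappa tA_3}E(\gamma_*).
\end{equation}
Put $P=p+2v\varphi$ and $Q_\pm=p\pm2iZ$, and evaluate at $x=0$ the map
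\[
G=(G_1,G_2,G_3):=\Bigl(\Im\frac Pm,\ \Im\frac{Q_+Q_-}{m^2},\ \Im\frac{Q_-}m\Bigr).
\]
If $mQ_-\ne0$ and $G=0$, then $P/m$ and $Q_\pm/m$ are real. Since $v\ne0$, this implies \eqref{real} for $Y_-/m(0)$. The matrix $e^{SA_2}$ preserves $m$ and $P$, and multiplies $Q_\pm$ by $e^{\pm2ivS}$. Hence, for the vector \eqref{limit}, $G_1$ and $G_2$ can be computed at $S=0$.

\emph{Step 2: solution of the limit problem.} We introduce
\[
y=x/\kappa,\quad a=\kappa\alpha,\quad U=\kappa(\alpha+i\varphi),\quad R=\kappa^2Q_+,\quad\mu=\kappa v,\quad\eta=\kappa^2 .
\]
Where $n=1$, and with derivatives in $y$, system \eqref{sys} becomes
\begin{equation}\label{scaled}
m'=a,\qquad a'=m-2i\mu a+R,\qquad U'=R,\qquad R'=2i\mu R-U+4\eta a .
\end{equation}
We put the origin of $y$ at the peak. The factor $e^{\kappa tA_3}$ adds $4\eta ta$ to $R$ and leaves $m,a,U$ unchanged. For $y<0$ the solution is the exponential with exponent near $1$ and $m(0)=1$. Moreover
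\[
\kappa^2P=m+R-2i\mu U,\qquad\kappa^2Q_-=2m-4i\mu a+R .
\]
Thus $G_1$ and $G_2$ are positive multiples of
\[
F_1=\Im\frac{R-2i\mu U}{m}\Big|_{y=d},\qquad F_2=\Im\frac{R\,(2m-4i\mu a+R)}{m^2}\Big|_{y=d}.
\]
We regard $\mu$ and $\eta$ as independent small real parameters. The $F_j$ are real analytic. They are odd in $\mu$, since changing the sign of $\mu$ conjugates \eqref{scaled}. For $\eta=0$ we have $U=R=0$ and $m=e^{\Gamma y}$, with $\Gamma=\sqrt{1-\mu^2}-i\mu$. Therefore the $F_j/(\mu\eta)$ are real analytic.

Using $\Gamma^2=1-2i\mu\Gamma$, we find for $y>0$
\[
U=\eta\Bigl[\frac2\Gamma e^{\Gamma y}+4t\Gamma e^{i\mu y}\,\frac{\sin(\sqrt{1+\mu^2}\,y)}{\sqrt{1+\mu^2}}\Bigr]+O(\eta^2).
\]
Put $\tau=te^{-d}$. At $y=d$ this gives
\begin{align*}
U/(\eta m)&=2+4\tau\sin d+O(|\mu|+|\eta|),\\
R/(\eta m)&=2+4\tau\cos d+4i\mu\tau\bigl((2d-1)\cos d+\sin d\bigr)+O(\mu^2+|\eta|).
\end{align*}
Consequently, at $\mu=\eta=0$,
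\[
\frac{F_1}{4\mu\eta}=\tau\bigl((2d-1)\cos d-\sin d\bigr)-1,\qquad
\frac{F_2}{8\mu\eta}=\tau\bigl((2d-3)\cos d+\sin d\bigr)-1 .
\]
Both functions vanish at
\[
d=\frac{9\pi}4,\qquad\tau=\frac1{\sqrt2\,(d-1)}>0 .
\]
At this point their difference $2\tau(\cos d-\sin d)$ has gradient $(0,-2\sqrt2\,\tau)$ in $(\tau,d)$, and the first function has $\tau$-derivative $1/\tau$. So the zero is non-degenerate. By the implicit function theorem, $(G_1,G_2)$ has a nearby non-degenerate zero $(t,d)$ for all small $\kappa$.

At $y=d$ we have $\kappa^2Q_-/m\to2$ as $\kappa\to0$. Hence $G_3$ has a simple zero $S$, which tends to $\pi/(2|v|)$. We have obtained a non-degenerate zero $(t,d,S)$ of $G$, with $mQ_-\neq0$.

\emph{Step 3: energy and index.} For $y\le d$ we have $U=O(\eta)\,a$, so that
\[
\kappa^2\,\Im(\overline\alpha\varphi)=|a|^2-\Re(\overline aU)>0 .
\]
On the two thin intervals $\int n\,dx\to0$ as $h\to0$. For small $h$ it follows that
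\begin{equation}\label{sign}
\Im\int_{-\infty}^0n\overline\alpha\varphi\,dx>0 .
\end{equation}

Next, consider in the limit problem the solution of $L\alpha=0$ that decays at $-\infty$. It has no zero before the last interval, which it enters with $(\alpha,p)=(1,2k)+O(\kappa)$. Under $e^{sA_2}$, $0\le s\le S$, it becomes
\[
\alpha=\cos(2vs)+\frac kv\sin(2vs)+O(\kappa),\qquad p=\partial_s\alpha .
\]
Since $2|v|S\to\pi$, for small $\kappa$ we have that
\begin{equation}\label{nodal}
\text{this solution has exactly one zero in $x<0$, and $\alpha(0)<0$, $p(0)<0$.}
\end{equation}

\emph{Step 4: a smooth density.} Fix such a $\kappa$ and a small closed ball $B$ around $(t,d,S)$. We take $h$ small, and then convolve $n$ with a sufficiently narrow even mollifier. This gives a continuous family, indexed by $B$, of smooth even positive densities equal to $1$ outside a fixed interval $[-r,r]$.

In the first limit the solutions converge uniformly, after rescaling the thin intervals. In the second they converge by Lemma \ref{lem:jost}(b). Both limits are uniform on $B$. Hence \eqref{sign}, \eqref{nodal} and $mQ_-\ne0$ hold on $B$, and $G$ has non-zero Brouwer degree on $B$. Choose a zero of $G$, and let $V=\Phi(\sqrt n)\in C_c^\infty(\R)$.

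By Lemma \ref{lem:jost}(c), $\lambda$ is an eigenvalue. For its eigenfunction $\Im(\overline\alpha\varphi)$ is even, so $\cE<0$ by \eqref{sign} and Proposition \ref{prop:index}(a). Thus $N_i\ge1$. By \eqref{nodal} and \eqref{sturm}, the mode is non-degenerate and has index two. Proposition \ref{prop:index} now forces $N_u=0$.

\emph{Step 5: repulsive potentials.} Let $\tilde n$ and $\tilde\lambda$ be the family and the spectral parameter of Step 4 for the velocity $\tilde v=\frac12\sgn v$. For small $|v|$ put $\nu=(2|v|)^{2/3}$. The equations \eqref{ev} are invariant under the scaling
\[
n(x)=\nu\,\tilde n(\sqrt\nu\,x),\qquad v=\nu^{3/2}\tilde v,\qquad\lambda=\nu\tilde\lambda .
\]
For this density $\Phi(\sqrt n)=1+O(\nu)>0$, uniformly on $B$. It remains to connect its limiting value $\nu$ to $1$.

The function $\rho_0=\sqrt{n_0}$ solves $\rho_0''=f(\rho_0)$, with $f(\rho)=v^2(\rho^{-3}-\rho)-2\rho(1-\rho^2)$. Near $\sqrt\nu$ the function $f$ is negative and decreasing. Since $\sqrt\nu>|v|$, there is $x_*<0$ with $\rho_0(x_*)=\sqrt\nu$. Let $\chi$ be a smooth cut-off decreasing from $1$ to $0$ in a small neighborhood of $x_*$. Define $\rho_*$ by $\rho_*'=\chi\rho_0'$ and $\rho_*(-\infty)=1$, translating $\chi$ so that $\rho_*(+\infty)=\sqrt\nu$. In the transition region $\rho_*\ge\rho_0$ and
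\[
\rho_*''=\chi'\rho_0'+\chi f(\rho_0)\ge f(\rho_0)\ge f(\rho_*).
\]
Hence $\Phi(\rho_*)=(\rho_*''-f(\rho_*))/(2\rho_*)$ is non-negative on $\R$, and it vanishes near $-\infty$.

Consider $Y_-$ for the density $\rho_*^2$. Where $\rho_*^2=\nu$, its component along the exponentially growing solution is analytic in $\omega\in\R$. This component is non-zero at $\omega=0$: since $\rho_*^6\ge\nu^3>v^2$, both $\alpha$ and $p$ are then positive and increasing. After an arbitrarily small change of $\tilde\lambda\in i\R$, which preserves the properties of the family in Step 4, it is also non-zero at $\lambda=\nu\tilde\lambda$.

For large $D$, take the even density which equals $\nu\tilde n(\sqrt\nu\,x)$ on $[-D,0]$ and $\rho_*^2(x+D)$ for $x\le-D$. Its potential is smooth, compactly supported and non-negative. As $D\to\infty$, a suitable multiple of $Y_-$ converges to the pure growing exponential in $L^2\cap L^\infty(-\infty,-r/\sqrt\nu\,]$. The same holds for the decaying solution of $L\alpha=0$, which has no zero on this half-line. Hence \eqref{sign}, \eqref{nodal}, the condition $mQ_-\ne0$ and the degree of $G$ persist for large $D$. We conclude as in Step 4.
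\end{proof}

\section{The case of a delta potential}

\begin{lemma}\label{lem:delta}
For $\xi\ne0$, the linearization at $\phi_\xi$ has no non-zero imaginary eigenvalue.
\end{lemma}

\begin{proof}
Let $\lambda=i\omega$ with $\omega>0$, and let $\gamma=\gamma_*$. For $x<0$ the mode equals, up to a constant phase, $\phi=T+iv$ with $T=k\tanh(k(x-\xi))$. Here $T'=k^2-T^2=1-n$. In the unknowns $u_1=\phi(\alpha+i\varphi)$ and $u_2=\overline\phi(\alpha-i\varphi)$, system \eqref{ev} consists of
\begin{equation}\label{BdG}
i\lambda u_1-\tfrac12u_1''+ivu_1'+(2n-1)u_1+\phi^2u_2=0
\end{equation}
and of the equation obtained by replacing $(i,\phi,u_1,u_2)$ with $(-i,\overline\phi,u_2,u_1)$, keeping $\lambda$ fixed.

We recall the classical squared-eigenfunction solution (see for instance \cite{CCH}). By \eqref{disp}, the functions $f_{1,2}=e^{\gamma x/2}(T-\gamma/2\mp i\lambda/\gamma)$ satisfy
\[
f_1'=i\zeta f_1-\phi f_2,\qquad f_2'=-i\zeta f_2-\overline\phi f_1 .
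\]
For $u_j=f_j^2$, the left-hand side of \eqref{BdG} therefore equals
\[
i\lambda u_1-\frac{i\lambda}\gamma u_1'+T'f_1(f_2-f_1)=\frac{i\lambda}\gamma f_1\bigl(\gamma f_1-2f_1'+2T'e^{\gamma x/2}\bigr)=0 .
\]
The second equation is checked in the same way. This solution decays at $-\infty$, so it is a multiple of $Y_-$. Since $(f_1f_2)'=-2n\alpha$, it has $m=-f_1f_2/2$. Hence every multiple of $Y_-$ satisfies
\begin{equation}\label{quad}
n(\alpha^2+\varphi^2)=4m^2\qquad\text{for }x\le0 .
\end{equation}

Suppose that $\lambda$ is an eigenvalue, and normalize the eigenfunction by \eqref{real}. Differentiating \eqref{quad} at $0^-$ gives
\[
n'(0^-)(\alpha^2+\varphi^2)+2\alpha p+4\varphi Z=8nm\alpha .
\]
The first term is real and all the others are imaginary. As $n'(0^-)=n_0'(-\xi)\ne0$, we get $m(0)=0$. Then $f_1$ or $f_2$ vanishes at $0$, so one of the functions $\alpha\pm i\varphi$ has a double zero there. This means that $\alpha\pm i\varphi=0$ and $p\pm2iv\alpha=0$ at $x=0$. On the other hand $\Omega(Y,Y)$ is constant and tends to zero at infinity, so
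\[
0=\Omega(Y,Y)(0)=\mp4iv|\alpha(0)|^2 .
\]
Thus $Y(0)=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}]
For $x<0$ the decaying solution of $L\alpha=0$ is $\alpha_0(\xi-x)=g(\xi-x)$. It has no zero if $\xi>0$ and one zero if $\xi<0$, and $p(0)/\alpha(0)$ has the sign of $-g'(\xi)/g(\xi)$. The values of the index follow from \eqref{sturm}.

The kernel of $L$ is non-trivial only for $\xi=\pm\xi_{cr}$. It is then spanned by $\beta=\alpha_0(|x|+\xi)$, and $\int n\beta=1-n_0(\xi)\ne0$. Hence $N_0=0$ in all cases. Lemma \ref{lem:delta} gives $N_i=0$, so $N_u=\ind(\phi_\xi)$.

For the expansions we check \eqref{hyp} with $\eps=g(\xi)$. The first two conditions are clear, since $g'(0)=k^4/v^2\ne0$. Let $\ell_+$ be the part of $\ell$ on $x>0$, and let $\beta=\alpha_0(\cdot+\xi)$. Since $L\beta=0$ for $x>0$, the associated bilinear form satisfies $\ell_+[\beta,f]=-n(0)g'(\xi)f(0)$. We also have $\ell_+[\alpha_0-\beta]=O(\xi^2)$, $\alpha_0(0)=0$ and $\beta(0)=g(\xi)$. Therefore
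\[
\ell[\alpha_0]=2\ell_+[\alpha_0]=2n(0)g'(\xi)g(\xi)+O(\xi^2)=2k^4\eps+O(\eps^2),
\]
and Proposition \ref{prop:exp} applies with $b=-2k^4$.
\end{proof}

\appendix
\section{Nonlinear instability}\label{app}

The passage to the nonlinear equation is standard once the linear flow is estimated.

\begin{proposition}
Let $\phi$ be a gray mode with $N_u(\phi)\ge1$. There is $\theta_0>0$ such that, for every $\delta>0$, equation \eqref{GP} has a solution $u\in\phi+C([0,T],H^1)$, for some $T>0$, with
\[
\|u(0)-\phi\|_{H^1}<\delta,\qquad\bigl\||u(T)|^2-|\phi|^2\bigr\|_{L^2}\ge\theta_0 .
\]
\end{proposition}

\begin{proof}
The operator $-\frac12\partial_x^2+iv\partial_x+V$ is self-adjoint with form domain $H^1$, and $\phi,1/\phi\in W^{1,\infty}$. So $\cL$ generates a group on $H^1\times H^1$. For $u=\phi(1+w)$, with $w$ identified with $(\Re w,\Im w)$, equation \eqref{GP} reads $\partial_tw=\cL w+\mathcal N(w)$. Here $\mathcal N$ is smooth on $H^1$ and vanishes to second order at $0$.

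Let $\lambda$ be an eigenvalue of maximal real part $\Lambda>0$. Its eigenfunction $(\alpha,\varphi)$ has $\alpha\ne0$, so we may assume $\Re\alpha\ne0$. We have $\Pi e^{t\cL}=e^{tJ\cH}\Pi$ and $\|e^{tJ\cH}\|\le Ce^{3\Lambda t/2}$. Along the linear flow this controls the first component in $H^1$ and the $x$-derivative of the second in $L^2$. By \eqref{ev} it also controls the $t$-derivative of the second component in $H^{-1}$. Integrating in time, we obtain $\|e^{t\cL}\|\le Ce^{3\Lambda t/2}$ on $H^1\times H^1$.

Put $w_1(t)=\vartheta\,\Re\bigl(e^{\lambda(t-T)}(\alpha,\varphi)\bigr)$ and take $w(0)=w_1(0)$. For $\vartheta>0$ small, independently of $T$, Duhamel's formula and a continuity argument show that $w$ exists on $[0,T]$ and
\[
\|w(t)-w_1(t)\|_{H^1}\le C\vartheta^2e^{2\Lambda(t-T)} .
\]
Then $|u(T)|^2-n=2\vartheta n\Re\alpha+O(\vartheta^2)$ in $L^2$. We fix $\vartheta$ small and let $T\to\infty$.
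\end{proof}

\end{document}
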